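\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Sol}{\mathcal S}
\newcommand{\NN}{\mathsf N}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\einf}{\operatorname{ess\,inf}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Stationary large deviations and the long-time behavior of the obstacle problem for first-order stochastic conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study first-order scalar conservation laws on $\T^N$ with additive noise over unbounded time intervals, with and without a lower obstacle. For genuinely nonlinear fluxes, in every dimension and without convexity, we prove a Freidlin--Wentzell large deviation principle for the invariant measures. We then fix the noise intensity. For the $N$-dimensional Burgers equation, the stationary solution has tails $\exp(-(\Gamma_0+o(1))R^3)$, and its extreme fluctuations are asymptotically one-dimensional. In the presence of any bounded continuous obstacle, the solution is repelled to the height $(1+o(1))(\log t/\Gamma_1)^{1/3}$. Both constants are minimal actions of a one-dimensional control problem. The same laws, with other exponents, hold for a class of polynomial fluxes of arbitrary degree.
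\end{abstract}
\tableofcontents

\section{Introduction}
This paper is concerned with the behavior, as $t\to\infty$, of the obstacle problem
\begin{equation}\label{obs}
\mathrm du+\Div A(u)\dd t=\sqrt\e\,\Phi\dd W(t)+\mathrm d\nu,\qquad u\ge\psi,\qquad u(0)=u^0,
\end{equation}
on the torus $\T^N=\R^N/\mathbb Z^N$, and of the free equation
\begin{equation}\label{free}
\mathrm du+\Div A(u)\dd t=\sqrt\e\,\Phi\dd W(t),\qquad u(0)=u_0.
\end{equation}
Here $W$ is a cylindrical Wiener process on a Hilbert space $U$, $\psi$ is the obstacle, $\nu\ge0$ is the reflection measure, and $0<\e\le1$. The noise is additive and has zero spatial mean. Thus \eqref{free} preserves the set $L^1_m$ of integrable functions with mean $m$, while in \eqref{obs} the mean grows by the mass of $\nu$. Precise assumptions are given in Section~\ref{sec:pre}.

On bounded time intervals both problems are well understood. Debussche and Vovelle \cite{DV10} proved well-posedness of \eqref{free} in the kinetic framework of Lions, Perthame and Tadmor \cite{LPT}, and Dong, Wu, Zhang and Zhang \cite{DWZZ} obtained its large deviation principle (LDP). Obstacles were treated by Biswas, Tahraoui and Vallet \cite{BTV} under a compatibility condition with the noise. Liu and Zhang \cite{LZ} removed that condition and proved an LDP for the reflected equation on a fixed interval $[0,T]$. These works allow multiplicative noise.

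Much of the interest of Freidlin--Wentzell theory \cite{FW} lies in its infinite-horizon part, where a quasi-potential governs invariant measures and the times at which rare events occur. For SPDEs this part has been developed in the presence of viscosity; see \cite{Sowers,CR,BC}, \cite{BFZ} for the viscous Burgers equation, and \cite{Zhang} for equations with reflecting walls. For \eqref{free}, E, Khanin, Mazel and Sinai \cite{EKMS} constructed the invariant measure of the one-dimensional Burgers equation. In any dimension, Debussche and Vovelle \cite{DV15} proved existence for fluxes of at most cubic growth and uniqueness for fluxes of at most quadratic growth, with a measure supported in $L^p$ for small $p$; see also the survey \cite{CP}. We know of no LDP for these measures, even when $N=1$, and of no result on the long-time behavior of \eqref{obs}. The quasi-potentials in \cite{BCM} belong to a different regime, with conservative noise and vanishing viscosity.

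For $h\in L^2(0,T;U)$, let $y^h$ be the entropy solution of the skeleton equation
\begin{equation}\label{skel}
\partial_ty+\Div A(y)=\Phi h,\qquad y(0)\equiv m.
\end{equation}
The \emph{quasi-potential} $V_m$ is the lower semicontinuous envelope in $L^1(\T^N)$ of
\[
y\longmapsto\inf\Big\{\frac12\int_0^T|h|_U^2\dd t:\ T>0,\ y^h(T)=y\Big\}.
\]
The set $\{y:\einf y<\ell\}$ is open in $L^1$. Hence the cost of dipping below the level $\ell$ is
\begin{equation}\label{Gamma}
\Gamma(m,\ell):=\inf_{\einf y<\ell}V_m(y)=\inf\Big\{\frac12\int_0^T|h|_U^2\dd t:\ T>0,\ \einf y^h(T)<\ell\Big\}.
\end{equation}
Our first result holds under a non-degeneracy condition (H2). It is satisfied by every polynomial flux such that $k\cdot A$ is not affine for any $k\ne0$.

\begin{thm}[Stationary large deviations; cf.\ Theorem~\ref{thm:ldp}]\label{A}
Assume \textbf{Hypotheses (H1) and (H2)}. Let $t_\e\to\infty$, and let $u^\e$ solve \eqref{free} with arbitrary initial data $u_0^\e\in L^1_m$. Then $u^\e(t_\e)$ satisfies an LDP in $L^1(\T^N)$ with speed $1/\e$ and good rate function $V_m$, which vanishes only at $m$. For all but countably many $\ell$,
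\[
\lim_{\e\to0}\e\log\PP\big(\einf u^\e(t_\e)<\ell\big)=-\Gamma(m,\ell).
\]
Invariant measures on $L^1_m$ exist for each $\e$, and every family of them satisfies the same LDP and the same limit.
\end{thm}

We next fix $\e=1$. Hypothesis (H3) requires a polynomial flux whose component of lowest degree is $A_1(\xi)=\xi^r/r$. The main example, with $r=2$, is the $N$-dimensional Burgers flux
\[
A(\xi)=\big(\xi^2/2,\ \xi^3/3,\ \dots,\ \xi^{N+1}/(N+1)\big).
\]
Let $\Pi$ denote integration in $x_2,\dots,x_N$. Define $V^\Pi_m$ and $\Gamma^\Pi$ as above, with \eqref{skel} replaced by the \emph{one-dimensional} equation
\begin{equation}\label{skel1}
\partial_ty+\partial_{x_1}(y^r/r)=\Pi\Phi h,\qquad y(0)\equiv m.
\end{equation}
In particular, $V_m^\Pi$ is infinite except on functions of $x_1$. The constants $\Gamma_0:=\Gamma^\Pi(0,-1)$ and $\Gamma_1:=\Gamma^\Pi(1,0)$ are positive and finite by Lemma~\ref{lem:action}.

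\begin{thm}[Tails of the stationary law]\label{B}
Assume \textbf{Hypotheses (H1) and (H3)}. Let $\mu$ be an invariant measure on $L^1_m$ of \eqref{free} with $\e=1$. As $R\to\infty$, the law of $y/R$ under $\mu$ satisfies an LDP in $L^1(\T^N)$ with speed $R^{r+1}$ and good rate function $V_0^\Pi$. Moreover,
\[
\lim_{R\to\infty}\frac{\log\mu(\einf y<-R)}{R^{r+1}}=\lim_{R\to\infty}\frac1{R^{r+1}}\log\int|\{x:y(x)<-R\}|\dd\mu(y)=-\Gamma_0.
\]
\end{thm}

The last integral is the one-point distribution of the solution. Upper tails are obtained by changing $u$ into $-u$. For Burgers turbulence, a cubic exponent was predicted by instanton calculations \cite{BFKL,GM}. Theorem~\ref{B} proves the prediction for the inviscid equation and identifies the constant.

\begin{thm}[Long-time law for the obstacle problem]\label{C}
Assume \textbf{Hypotheses (H1) and (H3)}. Let $\psi$ be bounded and continuous on $\T^N\times[0,\infty)$, and let $u^0\in L^\infty(\T^N)$ satisfy $u^0\ge\psi(\cdot,0)$. Let $(u,\nu)$ be the kinetic solution of \eqref{obs} with $\e=1$ constructed in \cite{LZ}. Set $H(t)=(\log t/\Gamma_1)^{1/(r+1)}$. Then
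\[
\lim_{t\to\infty}\frac{\nu(\T^N\times[0,t])}{H(t)}=1\quad\text{almost surely},
\]
and $\|u(t)/H(t)-1\|_{L^\infty(\T^N)}\to0$ in probability as $t\to\infty$ outside a set of times of measure zero.
\end{thm}

The solution in Theorem~\ref{C} is the only kinetic solution when $\psi\in C^{0,2}$ \cite[Theorem 3.1]{LZ}. Its height depends neither on the obstacle nor on $A_2,\dots,A_N$. The theorem is a hyperbolic instance of dynamic entropic repulsion, known for lattice interfaces from \cite{DFF,DN}. For any flux satisfying (H2), Proposition~\ref{prop:height} bounds the height at the times $e^{s/\e}$ in terms of $\Gamma$. We do not treat multiplicative noise, and we do not evaluate $\Gamma_0$ or $\Gamma_1$ in closed form. Uniqueness of the invariant measure is neither used nor claimed.

We now describe the proofs. There are three difficulties. First, the only dissipation comes from shocks, and we need bounds that are uniform in time and in the initial datum. Second, contact with the obstacle is a pointwise event, which an LDP in $L^1$ does not detect. Third, after the rescaling that turns large amplitude into small noise, the transport speeds in $x_2,\dots,x_N$ tend to infinity.

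All three are handled by one De Giorgi iteration with exponentially small failure probability. It rests on an averaging lemma in which frequencies are measured by a norm built from the flux, so that the constants do not depend on the speeds. De Giorgi's method was applied to deterministic conservation laws by Silvestre \cite{Silvestre} and to parabolic SPDEs by Hsu, Wang and Wang \cite{HWW}. Stochastic averaging lemmas appear in \cite{DV15,GH}. We combine the resulting bounds with Azencott's method \cite{Az} and with exponential approximation \cite[Section 4.2.2]{DZ}. The upper bound in Theorem~\ref{C} compares $u$ with a free solution, as in \cite{DFF}.

The paper is organized as follows. Section~\ref{sec:pre} gives the hypotheses and the known results that we use. Section~\ref{sec:est} contains the a priori estimates. Theorems~\ref{A}, \ref{B} and \ref{C} are proved in Sections~\ref{sec:ldp}, \ref{sec:tail} and \ref{sec:obs}, respectively.

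\section{Preliminaries}\label{sec:pre}
We write $W=\sum_iW_ie_i$, $g_i=\Phi e_i$, $a=A'$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\T^N)}$. We extend $W$ to negative times and denote its filtration by $(\mathcal F_t)$. If $M$ is a continuous martingale in a Hilbert space, with $M(0)=0$ and scalar quadratic variation $\langle M\rangle$, then
\begin{equation}\label{mart}
\PP\Big(\sup_{t\le T}\|M(t)\|\ge x,\ \langle M\rangle_T\le y\Big)\le2e^{-x^2/(2y)}.
\end{equation}
Indeed, $\cosh(\lambda\|M\|)e^{-\lambda^2\langle M\rangle/2}$ is a supermartingale by It\^o's formula.

\subsection{Hypotheses}
\begin{description}
\item[Hypothesis (H1)] The flux is in $C^2(\R;\R^N)$ and $a'$ has polynomial growth. Each $g_i$ has mean zero, and
\[
\sum_ig_i(x)^2\le D_0,\qquad\sum_i|g_i(x)-g_i(x')|^2\le D_0|x-x'|^2.
\]
\end{description}
Fix $b\in(0,1]$. For a compact interval $I$ and $k\in\R^N$, put $\NN_I(k)=|I|\max_I|k\cdot a'|$. We call $I$ \emph{$(C_0,\Lambda)$-nondegenerate} if, for all $k\ne0$, $z\in\R$ and $\delta>0$,
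\begin{equation}\label{nd}
\NN_I(k)\ge\Lambda|k|,\qquad\big|\{\xi\in I:|k\cdot a(\xi)-z|\le\delta\NN_I(k)\}\big|\le C_0\delta^b|I|.
\end{equation}
\begin{description}
\item[Hypothesis (H2)] Every compact interval of positive length is nondegenerate with some positive constants. There are $C_0,c_0,\kappa>0$ such that $\pm[R,2R]$ is $(C_0,c_0R^\kappa)$-nondegenerate for all $R\ge1$.
\end{description}
The first part is the local non-degeneracy condition of \cite{LPT}. The second is a scale-invariant form of it at infinity.
\begin{description}
\item[Hypothesis (H3)] The flux is polynomial, $A_1(\xi)=\xi^r/r$ with $r\ge2$, and $k\cdot A$ has degree greater than $r$ for every $k\in\R^N$ with $(k_2,\dots,k_N)\ne0$. Moreover, $\sum_i(\Pi g_i)^2>0$ everywhere.
\end{description}
The last condition holds, for example, if $\cos2\pi x_1$ and $\sin2\pi x_1$ are in the range of $\Phi$.

\subsection{Kinetic solutions}
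The following facts are from \cite{DV10,DV15}. For $u_0\in L^\infty$, equation \eqref{free} has a unique kinetic solution $u$. Its paths are continuous in $L^p$, with finite moments, for all $p<\infty$. Put $f=\one_{u>\xi}$ and $G^2=\e\sum_ig_i^2$. There is a finite random measure $q\ge0$ such that, with $\tilde q=q-\frac12G^2\delta_{u=\xi}$,
\begin{equation}\label{kin}
\langle f,\varphi\rangle\Big|_{t_0}^t=\int_{t_0}^t\langle f,(\partial_t+a\cdot\nabla)\varphi\rangle-\int_{\T^N\times(t_0,t]\times\R}\partial_\xi\varphi\dd\tilde q+\sqrt\e\sum_i\int_{t_0}^t\!\int_{\T^N}g_i\,\varphi|_{\xi=u}\dd x\dd W_i
\end{equation}
for all $C^1$ functions $\varphi(x,t,\xi)$ with compact support in $\xi$. Consequently, for convex $\eta\in C^2$ with $\eta''$ compactly supported,
\begin{equation}\label{ent}
\int_{\T^N}\eta(u)\Big|_{t_0}^t+\int_{\T^N\times(t_0,t]\times\R}\eta''\dd q=\frac12\int_{t_0}^t\!\int_{\T^N}G^2\eta''(u)+M(t)-M(t_0),
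\end{equation}
where $M$ is a continuous martingale with $\mathrm d\langle M\rangle\le\|G\|_\infty^2\|\eta'(u)\|_1^2\dd t$. After dropping the term with $q$, the resulting inequality extends by approximation to $\eta(\xi)=(1+\xi^2)^{p/2}$.

The solution map $\Sol_{t_0,t}$ extends to $L^1$. Almost surely it is a contraction that preserves the mean, and hence the order. It is independent of $\mathcal F_{t_0}$, and $\Sol_{t_1,t}\Sol_{t_0,t_1}=\Sol_{t_0,t}$. The viscous approximations, obtained by adding $\alpha\Delta u$ to \eqref{free} and possibly smoothing $\Phi$ and $u_0$, converge to $u$ in $L^1(\Omega\times\T^N)$ as $\alpha\to0$, locally uniformly in time.

We often normalize a $(C_0,\Lambda)$-nondegenerate interval $I=[\ell,\ell+R]$ with a time scale $\tau$. Each of the functions
\begin{equation}\label{norm}
\frac{u(t_0+\tau t)-\ell}R,\qquad\frac{\ell+R-u(t_0+\tau t)}R
\end{equation}
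solves an equation of the form \eqref{free}. For that equation, $\NN_{[0,1]}=\tau\NN_I$, the interval $[0,1]$ is $(C_0,\tau\Lambda)$-nondegenerate, and $G^2\le\sigma^2:=\e D_0\tau/R^2$.

\subsection{Admissible families of fluxes}
To prove the three theorems together, we let the flux depend on $\e$.

\begin{defn}
Let $1\le n\le N$, and let $\Pi$ denote integration in $x_{n+1},\dots,x_N$. A family $(A^\e)_{0<\e\le1}$ of fluxes satisfying (H1) is \emph{admissible} if:
\begin{enumerate}
\item (H2) holds with constants independent of $\e$;
\item $A_1^\e,\dots,A_n^\e$ do not depend on $\e$;
\item for every $I$, $\ \inf\{\NN_I^\e(k):k\in\mathbb Z^N,\ (k_{n+1},\dots,k_N)\ne0\}\to\infty$ as $\e\to0$.
\end{enumerate}
\end{defn}
A fixed flux satisfying (H2) is admissible with $n=N$ and $\Pi=\mathrm{Id}$. The second example comes from scaling. If $u$ solves \eqref{free} with $\e=1$, then
\begin{equation}\label{scale}
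R^{-1}u(R^{1-r}t)\quad\text{solves \eqref{free} with}\quad\e=R^{-(r+1)},\qquad A^\e(\xi)=R^{-r}A(R\xi).
\end{equation}

\begin{lem}\label{lem:poly}
Under \textbf{Hypothesis (H3)}, the family in \eqref{scale} is admissible with $n=1$.
\end{lem}
\begin{proof}
For a polynomial $\phi$ of degree at most $d$, the inequalities of Markov and Remez give
\[
|I|\max_I|\phi'|\le2d^2\max_I|\phi|,\qquad\big|\{\xi\in I:|\phi|\le\delta\max_I|\phi|\}\big|\le4\delta^{1/d}|I|.
\]
This proves the second bound in \eqref{nd}, with constants depending only on the degree. Write $k\cdot A''(\xi)=\sum_jc_j(k)\xi^j$ and $k'=(k_2,\dots,k_N)$. The linear map $k\mapsto(c_j(k))_{j\ge r-2}$ is injective. The vector $(c_j(k))_{j>r-2}$ depends only on $k'$, and does so injectively. By equivalence of norms on polynomials,
\[
\NN_I^\e(k)\ge c_I\sum_j|c_j(k)|R^{j+2-r}\ge c_I'\,(|k|+R|k'|).
\]
On $I=\pm[\rho,2\rho]$ with $\rho\ge1$, the same argument gives $\NN_I^\e(k)\ge c\rho|k|$.
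\end{proof}
With $R=1$, this proof also verifies (H2) for the polynomial fluxes mentioned before Theorem~\ref{A}.

\section{A priori estimates for kinetic solutions}\label{sec:est}
In the first two subsections, $u$ is a kinetic solution on $[0,4]$ with bounded initial datum. We absorb $\sqrt\e$ into the $g_i$. We assume that $G\le\sigma\le1$ and that $[0,1]$ is $(C_0,\Lambda)$-nondegenerate. For $0\le s\le1$, set
\[
\mathcal A(s)=\int_s^4|\{u(t)>s\}|\dd t,\qquad\mathcal B(s)=\sup_{s\le t\le4}|\{u(t)>s\}|,
\]
and $\mathcal Q(s,\delta)=q(\T^N\times(s,4]\times[s,s+\delta])$.

\subsection{An averaging lemma adapted to the flux}
The function $\NN=\NN_{[0,1]}$ is a norm on $\R^N$. By John's theorem, there is a matrix $B$ with $\NN(k)\le|Bk|\le\sqrt N\,\NN(k)$. Fix a smooth function $0\le\chi\le1$ that equals $1$ on the unit ball and is supported in $\{|k|<2\}$. Let $P_j$ be the Fourier multiplier with symbol $\chi(2^{-j}Bk)$. It retains only frequencies with $\NN(k)<2^{j+1}$.

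The kernel $K_j$ of $P_j-P_{j-1}$ is the periodization of a linear rescaling of a fixed Schwartz function. Since $|B^{-\mathsf T}a'(\xi)|\le1$ for $\xi\in[0,1]$, we have
\begin{equation}\label{ker}
\|K_j\|_1\le C,\qquad\|a'(\xi)\cdot\nabla K_j\|_1\le C2^j,
\end{equation}
where $C$ depends only on $N$.

\begin{lem}\label{lem:av}
Let $0\le s<s+\delta\le1$, and let $\theta\in C_c^1((s,s+\delta))$ satisfy $|\theta|\le10/\delta$ and $|\theta'|\le10/\delta^2$. Put $\rho=\int\theta f\dd\xi$ and $\vartheta=b/4$. For each integer $J\ge0$,
\[
\rho=P_J\rho+X+Y+Z\quad\text{on }D=\T^N\times[s+\delta,4],
\]
where $Z$ is the terminal value of a continuous $L^2(D)$-valued martingale and, with $C_1=C\delta^{-2}2^{-\vartheta J}$,
\[
\|X\|_{L^2(D)}^2\le C_1\mathcal A(s),\qquad\|Y\|_{L^1(D)}\le C_1\big(\mathcal Q(s,\delta)+\mathcal A(s)\big),\qquad\langle Z\rangle\le C_1\sigma^2\mathcal A(s).
\]
The constant $C$ depends only on $N$, $b$ and $C_0$.
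\end{lem}
\begin{proof}
Fix $j>J$ and put $l=\delta2^{-3j/4}$. For $(x,t)\in D$, use \eqref{kin} on $[t-l,t]$ with
\[
\varphi(x',t',\xi)=\Big(1-\frac{t-t'}l\Big)\theta(\xi)K_j\big(x-x'-(t-t')a(\xi)\big).
\]
The left side is $(P_j-P_{j-1})\rho(x,t)$. Denote the three terms on the right by $X_j$, $Y_j$ and $Z_j$.

We have
\[
X_j(x,t)=\frac1l\int_0^l\!\int\theta(\xi)\,(K_j*f)(x-\tau a(\xi),t-\tau,\xi)\dd\xi\dd\tau.
\]
Replace $f$ by $f\one_{[s,4]}(t)$ and take the Fourier transform in $(x,t)$, with dual variables $(k,\omega)$. The average in $\tau$ becomes a multiplier bounded by $\min(1,(l|\omega+k\cdot a(\xi)|)^{-1})$. By \eqref{nd} and the layer-cake formula, the integral of its square over $\xi\in[0,1]$ is at most $2C_0(l\NN(k))^{-b}\le C\delta^{-1}2^{-\vartheta j}$. The integral of $f^2$ over $\T^N\times[s,4]\times[s,s+\delta]$ is at most $\delta\mathcal A(s)$. The Cauchy--Schwarz inequality and Plancherel's theorem give
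\[
\|X_j\|_{L^2(D)}^2\le C\delta^{-2}2^{-\vartheta j}\mathcal A(s).
\]

By \eqref{ker}, the $L^1_x$ norm of $\partial_\xi\varphi$ is at most $C(\delta^{-2}+\delta^{-1}l2^j)\le C\delta^{-2}2^{j/4}$. For fixed $t'$, the time $t$ ranges over an interval of length $l$. Hence
\[
\|Y_j\|_{L^1(D)}\le C\delta^{-1}2^{-j/2}\big(\mathcal Q(s,\delta)+\mathcal A(s)\big).
\]

By the stochastic Fubini theorem, $Z_j=\sum_i\int_s^4z_{j,i}(t')\dd W_i(t')$ with adapted $z_{j,i}(t')\in L^2(D)$. The function $z_{j,i}(t')$ vanishes unless $t'\le t\le t'+l$. Since $\varphi|_{\xi=u}=\int f\,\partial_\xi\varphi\dd\xi$, its $k$-th Fourier coefficient at time $t$ is bounded by
\[
\Big|\int\partial_\xi\big(\theta\,e^{-2\pi\mathrm i(t-t')k\cdot a}\big)\,\widehat{g_if}(k,t',\xi)\dd\xi\Big|,
\]
and it vanishes unless $\NN(k)<2^{j+1}$. For such $k$, the derivative is at most $C\delta^{-2}2^{j/4}$. Using the Cauchy--Schwarz inequality and Plancherel's theorem again, we obtain
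\[
\sum_i\|z_{j,i}(t')\|_{L^2(D)}^2\le Cl\,\delta^{-2}2^{j/2}\sigma^2|\{u(t')>s\}|=C\delta^{-1}2^{-j/4}\sigma^2|\{u(t')>s\}|.
\]
Summing over $j>J$ with the triangle inequality completes the proof.
\end{proof}

\subsection{De Giorgi iteration}
Put $\gamma=\vartheta/N$, $p=4/\gamma$ and $\Omega_L=\{\sup_{t\le4}\|u(t)\|_p\le L\}$. Note that $\mathcal B(1)=0$ means $u(t)\le1$ for all $t\in[1,4]$.

\begin{prop}\label{prop:dg}
Let $K,L\ge1$ and $0<\beta_0\le1/2$. There are $\Lambda_*\ge12$ and $\zeta_*>0$, depending only on $N,b,C_0,K,L,\beta_0$, with the following properties.
\begin{enumerate}
\item[(a)] If $\Lambda\ge\Lambda_*$, then $\PP(\Omega_L,\ \mathcal B(0)\le1-\beta_0,\ \mathcal B(1)>0)\le e^{-K/\sigma^2}$.
\item[(b)] If $\Lambda\ge12$, then $\PP(\Omega_L,\ \mathcal A(0)\le\zeta_*,\ \mathcal B(1)>0)\le e^{-K/\sigma^2}$.
\end{enumerate}
\end{prop}
\begin{proof}
We work on $\Omega_L$. Constants may depend on the listed parameters.

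\medskip\noindent\textbf{Step 1: Entropy estimate.}
Let $\delta\le1/3$. Choose $\eta$ vanishing on $(-\infty,s]$, with $0\le\eta''\le\one_{[s,s+3\delta]}$ and $\eta''=1$ on $[s+\delta/2,s+2\delta]$. Then $0\le\eta'\le\one_{\xi>s}$ and $\eta\le|\xi|\one_{\xi>s}$, while $\eta\ge\delta^2/8$ on $[s+\delta,\infty)$. Average \eqref{ent} over $t_0\in[s,s+\delta]$ and use H\"older's inequality. This gives
\[
\delta^2\mathcal B(s+\delta)+\mathcal Q(s+\delta,\delta)\le C\big(\delta^{-1}\mathcal A(s)^{1-1/p}+\sup|M|\big),
\]
where $M$ starts at time $s$ and $\langle M\rangle\le\sigma^2\mathcal A(s)\mathcal B(s)$. Let $\zeta,\beta>0$ be deterministic. By \eqref{mart}, outside an event of probability $2e^{-K/(\delta\sigma)^2}$, the bounds $\mathcal A(s)\le\zeta$ and $\mathcal B(s)\le\beta$ imply
\begin{equation}\label{energy}
\delta^2\mathcal B(s+\delta)+\mathcal Q(s+\delta,\delta)\le C\delta^{-1}\big(\zeta^{1-1/p}+\sqrt{\zeta\beta}\big).
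\end{equation}

\noindent\textbf{Step 2: A superlinear gain.}
Suppose that $\mathcal B(s)\le\beta\le1-\beta_0$ and $s+4\delta\le1$. Then $\mathcal A(s)\le4\beta$, so \eqref{energy} gives $\mathcal Q(s+\delta,\delta)\le C\delta^{-1}\beta^{1-1/p}$. Apply Lemma~\ref{lem:av} at $s+\delta$, with $\theta\ge0$ of integral one. Let $J\ge0$ be the largest integer such that $2^{J+1}\le\Lambda\beta^{-1/N}/6$. By \eqref{mart}, outside another event of the same probability,
\[
\|X\|_{L^2}^2+\|Y\|_{L^1}+\|Z\|_{L^2}^2\le C\delta^{-4}\Lambda^{-\vartheta}\beta^{1+\gamma-1/p}.
\]
Since $0\le\rho\le\one_{u>s}$, each Fourier coefficient of $\rho(t)$ is at most $\beta$ in modulus. The operator $P_J$ retains only frequencies with $|k|<\beta^{-1/N}/6$. Either $k=0$ is the only one, or there are at most $2^{-N}/\beta$ of them. In both cases $|P_J\rho|\le1-\beta_0$.

On $\{u>s+2\delta\}$ we have $\rho=1$, and therefore $X+Y+Z\ge\beta_0$. Chebyshev's inequality yields
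\[
\mathcal A(s+2\delta)\le\zeta:=C\delta^{-4}\Lambda^{-\vartheta}\beta^{1+3\gamma/4}.
\]
Now use \eqref{energy} at $s+2\delta$, and note that $(1+3\gamma/4)(1-\gamma/4)\ge1+\gamma/4$. Outside an event of probability $6e^{-K/(\delta\sigma)^2}$, we have shown that
\begin{equation}\label{gain}
\mathcal B(s)\le\beta\quad\Longrightarrow\quad\mathcal B(s+4\delta)\le C_*\delta^{-7}\Lambda^{-\vartheta/2}\beta^{1+\gamma/4}.
\end{equation}

\noindent\textbf{Step 3: Iteration.}
Take $s_j=1-2^{-j-1}$ and $\delta_j=2^{-j-4}$, so that $s_{j+1}=s_j+4\delta_j$. Suppose that $\mathcal B(1/2)\le\beta\le1-\beta_0$ and
\begin{equation}\label{small}
2^{28}C_*\Lambda^{-\vartheta/2}\beta^{\gamma/4}\le2^{-28/\gamma}.
\end{equation}
By \eqref{gain} and induction, $\mathcal B(s_j)\le2^{-28j/\gamma}\beta$ for all $j$. Hence $\mathcal B(1)=0$.

In case (a), take $\beta=1-\beta_0$; then \eqref{small} holds for large $\Lambda_*$. In case (b), \eqref{energy} with $s=0$, $\delta=1/3$ and $\beta=1$ gives $\mathcal B(1/2)\le C\zeta_*^{1/2}$. Thus \eqref{small} holds for small $\zeta_*$. The excluded events have total probability at most
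\[
2e^{-9K/\sigma^2}+6\sum_{j\ge0}e^{-4^{j+4}K/\sigma^2}\le e^{-K/\sigma^2}.\qedhere
\]
\end{proof}

\subsection{Estimates that are uniform in the initial datum}
We return to \eqref{free}.

\begin{cor}\label{cor:step}
For $L\ge1$ there are $\Lambda_*,C,c>0$, depending only on $N,b,C_0,D_0,L$, with the following property. Let $[\ell,\ell+R]$ be $(C_0,\Lambda)$-nondegenerate and put $\tau=\Lambda_*/\Lambda$. If $|u_0-\ell|\le LR$ and $\int u_0\le\ell-R/L$, then
\[
\PP\big(u(t)\le\ell+R\text{ for all }t\in[\tau,4\tau]\big)\ge1-Ce^{-cR^2/(\e\tau)}.
\]
The symmetric statement holds for lower bounds.
\end{cor}
\begin{proof}
Normalize by \eqref{norm}. Enlarging $C$, we may assume that $\sigma$ is small. The process $F=\int(1+u^2)^{p/2}$ starts below $F_0=(1+L^2)^{p/2}$. By \eqref{ent},
\[
F(t)\le F_0+C\sigma^2\int_0^tF+M(t),\qquad\mathrm d\langle M\rangle\le C\sigma^2F^2\dd t.
\]
Stop it when it reaches $3F_0$. By \eqref{mart}, this happens before time $4$ with probability at most $2e^{-c/\sigma^2}$. Otherwise $\Omega_{L'}$ holds with $L'=(3F_0)^{1/p}$.

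On $\Omega_{L'}$, conservation of the mean gives $1/L\le\int u^-\le L'|\{u<0\}|^{1/2}$. Hence $\mathcal B(0)\le1-(LL')^{-2}$, and Proposition~\ref{prop:dg}(a) with $K=1$ applies.
\end{proof}

\begin{prop}\label{prop:unif}
Let $(A^\e)$ be admissible, and let $u$ solve \eqref{free} with flux $A^\e$ and $u_0\in L^1_m$. The constants below are independent of $\e$ and $u_0$. In (i) they are locally uniform in $m$.
\begin{enumerate}
\item[(i)] For $t_0>0$ there are $R_0,c>0$ such that, for $t\ge t_0$ and $R\ge R_0$,
\[
\PP\Big(\sup_{t\le t'\le t+1}\|u(t')\|_\infty>R\Big)\le e^{-cR^{2+\kappa}/\e}.
\]
\item[(ii)] For $\delta>0$ there are $T_1,c>0$ such that $\PP(\|u(t)-m\|_\infty>\delta)\le e^{-c/\e}$ for $t\ge T_1$ and small $\e$.
\item[(iii)] For $K,\delta>0$ and $0<t_0<T$ there are an interval $I$ and $\lambda>0$ such that
\[
\PP\Big(\int_{t_0}^T\operatorname{dist}_{L^1}(u(t),\mathcal T)\dd t>\delta\Big)\le e^{-K/\e}.
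\]
Here $\mathcal T$ is the space of trigonometric polynomials with frequencies in $\{\NN_I^\e(k)<\lambda\}$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $R\ge\max(1,2|m|)$. Apply Corollary~\ref{cor:step} to $\pm[R,2R]$, with $L=5$ and $\tau_R=\Lambda_*/(c_0R^\kappa)$. If $\|u_0\|_\infty\le4R$, then $\|u\|_\infty\le2R$ on $[\tau_R,4\tau_R]$, except with probability $Ce^{-cR^{2+\kappa}/\e}$.

Let $u_0$ be bounded. For any large $j$, use this statement successively with $2^jR,2^{j-1}R,\dots,R$ and the Markov property. Both the waiting times and the failure probabilities are summable. With $T_R=\sum_{j\ge0}\tau_{2^jR}=CR^{-\kappa}$, we find that $\|u\|_\infty\le2R$ on $[T_R,T_R+2\tau_R]$, except with probability $Ce^{-cR^{2+\kappa}/\e}$.

This bound does not involve $u_0$. It extends to $u_0\in L^1_m$ by contraction, because balls of $L^\infty$ are closed in $L^1$. It extends to all later time intervals by the Markov property. Cover $[t,t+1]$ by $CR^\kappa$ such intervals and take $R_0$ large.

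(ii) Use (i) at time $1$ with $R=R_0$. Then apply Corollary~\ref{cor:step} to $[m+\delta/2,m+\delta]$ and $[m-\delta,m-\delta/2]$, with a large $L$ and common non-degeneracy constants. This proves the claim at one time $T_1$. The Markov property gives it for $t\ge T_1$.

(iii) Put $\tau=t_0/2$. Cover $[t_0,T]$ by finitely many intervals $[t'+\tau,t'+4\tau]$ with $t'\ge t_0/2$. By (i), for large $R$ we have $|u|\le R$ on all the intervals $[t',t'+4\tau]$, except with probability $e^{-(K+1)/\e}$.

Normalize $I=[-2R,2R]$ by \eqref{norm} at each $t'$. Apply Lemma~\ref{lem:av} with $s=0$, width $1$, and $\theta=1$ on $[1/4,3/4]$. On the above event, $\rho$ differs from the normalized solution by a constant. Use \eqref{ent} with $\one_{[0,1]}\le\eta''\le\one_{[-1,2]}$ and $\eta(0)=\eta'(0)=0$. It gives $\mathcal Q(0,1)\le3+\sup|M|$, where $\langle M\rangle\le16\sigma^2$. Also $\mathcal A(0)\le4$. By \eqref{mart}, for any $K'$,
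\[
\|\rho-P_J\rho\|_{L^1(D)}\le C_{K'}2^{-\vartheta J/2}
\]
outside a further event of probability $4e^{-K'/\sigma^2}$. Choose $K'$ large, then $J$ large, and set $\lambda=2^{J+1}/\tau$.
\end{proof}

\section{Large deviation principle in the long-time limit}\label{sec:ldp}
Throughout this section, $(A^\e)$ is admissible and $u^\e$ solves \eqref{free} with flux $A^\e$. Let $y^h$ be the entropy solution of
\begin{equation}\label{skelP}
\partial_ty+\Div A^\e(y)=\Pi\Phi h,\qquad y(0)=y_0=\Pi y_0.
\end{equation}
It depends only on $(x_1,\dots,x_n,t)$, and not on $\e$. We define $V^\Pi_m$ and $\Gamma^\Pi$ from \eqref{skelP} with $y_0\equiv m$, as in the introduction.

\subsection{Large deviations at a fixed time}
For a fixed flux, the next result is a fixed-time variant of \cite{DWZZ}. The new point is the averaging over the fast variables.

\begin{prop}\label{prop:fin}
Let $u^\e(0)=y_0\in L^\infty\cap BV$ with $y_0=\Pi y_0$. Then $u^\e(T)$ satisfies an LDP in $L^1(\T^N)$ with the good rate function
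\[
I_T(y)=\inf\Big\{\frac12\int_0^T|h|_U^2\dd t:\ y^h(T)=y\Big\}.
\]
\end{prop}
\begin{proof}
By (H1), $\Pi\Phi W$ is a Wiener process in $W^{1,N+1}(\T^N)\subset C(\T^N)\cap H^1(\T^N)$. By Schilder's theorem \cite[Section 3.4]{DS}, $\sqrt\e\,\Pi\Phi W$ satisfies an LDP in $E=C([0,T];W^{1,N+1})$. Its good rate function $\mathcal J$ is the least value of $\frac12\int|h|^2$ among controls with a given primitive $H_h=\int_0^\cdot\Pi\Phi h$.

\medskip\noindent\textbf{Step 1: A stability estimate.}
Fix $h$ and put $z=\sqrt\e\,\Pi\Phi W-H_h$. Let $u_\alpha$ and $y_\alpha$ be the viscous approximations of $u^\e$ and $y^h$, with the same $\Phi$ and $y_0$. The standard bounds $\|y_\alpha\|_\infty+\|\nabla y_\alpha\|_1\le C_h$ hold uniformly in $\alpha$, and $y_\alpha\to y^h$ in $C([0,T];L^1)$. Set $Y=y_\alpha+z$ and $w=u_\alpha-Y$. Dropping the index of the flux, we have
\[
\mathrm dw=\big[-\Div(A(u_\alpha)-A(Y))-\Div(A(Y)-A(y_\alpha))+\alpha\Delta(w+z)\big]\dd t+\sqrt\e\,(1-\Pi)\Phi\dd W.
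\]
Let $\eta$ be even and convex, with $|\xi|-\delta\le\eta\le|\xi|$ and $\eta''\le2\delta^{-1}\one_{[-\delta,\delta]}$. Apply It\^o's formula to $\int\eta(w)$ and estimate the terms on the event $\{\|z\|_E\le1\}$.

The divergence of $\int_Y^{u_\alpha}\eta'(\xi-Y)a(\xi)\dd\xi$ has integral zero. Therefore
\[
\int_{\T^N}\eta'(w)\Div(A(u_\alpha)-A(Y))=\int_{\T^N}\int_Y^{u_\alpha}\eta''(\xi-Y)\big(a(\xi)-a(Y)\big)\dd\xi\cdot\nabla Y.
\]
Since $Y$ depends only on $x_1,\dots,x_n$, only the $\e$-independent components of $a$ occur. This term is thus bounded by $C_h\delta$. For the same reason, $\|\Div(A(Y)-A(y_\alpha))\|_1\le C_h\|z\|_E$. The viscous term is at most $\frac\alpha4\int\eta''(w)|\nabla z|^2\le C\alpha/\delta$, and the It\^o correction is at most $C\e/\delta$. Letting $\alpha\to0$, we get
\begin{equation}\label{stab}
\|u^\e(T)-y^h(T)\|_1\le C_h\big(\delta+\|z\|_E+\e/\delta\big)+|M(T)|\quad\text{on }\{\|z\|_E\le1\},
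\end{equation}
where, now with $w=u^\e-y^h-z$,
\[
M(t)=\sqrt\e\sum_i\int_0^t\!\int_{\T^N}\eta'(w)\,(1-\Pi)g_i\dd x\dd W_i.
\]
The same computation without noise gives $\|y^{h'}(T)-y^h(T)\|_1\le C_h\|H_{h'}-H_h\|_E$ when the last norm is at most $1$. Hence $\{I_T\le s\}$ is a continuous image of the compact set $\{\mathcal J\le s\}$, and $I_T$ is good.

\medskip\noindent\textbf{Step 2: The martingale is negligible.}
In $M$ we may replace $\eta'(w)$ by $\eta'(w)-\eta'(\Pi w)$. Since $w-\Pi w=u^\e-\Pi u^\e$, for any $t_0>0$,
\[
\langle M\rangle_T\le C\e\Big(t_0+\delta^{-1}\int_{t_0}^T\|u^\e-\Pi u^\e\|_1\dd t\Big).
\]
By admissibility, the space $\mathcal T$ of Proposition~\ref{prop:unif}(iii) lies in the range of $\Pi$ when $\e$ is small. Then $\|u^\e-\Pi u^\e\|_1\le2\operatorname{dist}_{L^1}(u^\e,\mathcal T)$. So for all $K,\omega>0$ and small $\e$, we have $\PP(\langle M\rangle_T>\omega\e)\le e^{-K/\e}$. Combining this with \eqref{mart} and \eqref{stab}, and enlarging $C_h$, we find for every $\delta\in(0,1)$ that
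\begin{equation}\label{az}
\lim_{\e\to0}\e\log\PP\big(\|z\|_E\le\delta,\ \|u^\e(T)-y^h(T)\|_1>C_h\delta\big)=-\infty.
\end{equation}

\noindent\textbf{Step 3: Conclusion.}
The lower bound follows from \eqref{az} and Schilder's lower bound for the ball around $H_h$. For the upper bound, let $F$ be closed and $s<\inf_FI_T$. If $\mathcal J(H_h)\le s$, then $y^h(T)\notin F$. By \eqref{az}, $H_h$ then has an open neighborhood on which the event $\{u^\e(T)\in F\}$ has super-exponentially small probability. Finitely many such neighborhoods cover $\{\mathcal J\le s\}$. Schilder's upper bound applies to the complement of their union and gives $\limsup\e\log\PP(u^\e(T)\in F)\le-s$.
\end{proof}

\subsection{Large deviations at diverging times}
\begin{thm}\label{thm:ldp}
Let $t_\e\to\infty$, $m_\e\to m$ and $u^\e(0)\in L^1_{m_\e}$. Then $X^\e=u^\e(t_\e)$ satisfies an LDP in $L^1(\T^N)$ with the good rate function $V^\Pi_m$, which vanishes only at $m$.
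\end{thm}
The times and data are arbitrary. The upper and lower bounds are therefore uniform over $t\ge t_\e$ and over $u^\e(0)\in L^1_{m_\e}$.
\begin{proof}
By contraction, adding the constant $m-m_\e$ to the datum changes $X^\e$ by at most $|m-m_\e|$ in $L^1$. We may thus assume that $m_\e=m$. Put $X^\e_T=\Sol_{t_\e-T,t_\e}m$ and $V=V^\Pi_m$. We claim that for all $\delta,K>0$, all large $T$, and then all small $\e$,
\begin{equation}\label{forget}
\PP(\|X^\e-X_T^\e\|_1>\delta)\le e^{-K/\e}.
\end{equation}
To see this, divide $[t_\e-T,t_\e]$ into blocks of length $T_1$, given by Proposition~\ref{prop:unif}(ii) for $\delta/2$. Conditionally on the past, both solutions end a block within $\delta/2$ of $m$, except with probability $2e^{-c/\e}$. Once this has happened, contraction keeps them within $\delta$ of each other. So the probability in \eqref{forget} is at most $(2e^{-c/\e})^{\lfloor T/T_1\rfloor}$.

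By Proposition~\ref{prop:fin}, $X_T^\e$ satisfies an LDP with rate $I_T$. The function $I_T$ is non-increasing in $T$, since a path can wait at $m$ at no cost. Also, $V$ is the lower semicontinuous envelope of $\inf_TI_T$.

\emph{Lower bound.} Let $V(y)<s$ and $\delta>0$. There is $y'$ within $\delta$ of $y$ such that $I_T(y')<s$ for all large $T$. By \eqref{forget} with $K>s$, for small $\e$,
\[
\PP(\|X^\e-y\|_1<3\delta)\ge\PP(\|X^\e_T-y'\|_1<\delta)-e^{-K/\e}\ge e^{-s/\e}.
\]

\emph{Compact level sets.} Take $T$ from \eqref{forget} with $K=s+1$. Suppose that $y$ is at distance greater than $2\delta$ from the compact set $\{I_T\le s+1\}$. The upper bound for $X_T^\e$ gives $\limsup\e\log\PP(\|X^\e-y\|_1<\delta)\le-s-1$. By the lower bound just proved, $V(y)>s$. Thus the closed set $\{V\le s\}$ is totally bounded, hence compact.

\emph{Upper bound.} Let $F$ be closed and $s<\inf_FV$. For small $\delta$, the closed $\delta$-neighborhood of $F$ does not meet $\{V\le s\}$. Since $I_T\ge V$, we have $I_T\ge s$ on that neighborhood. The upper bound for $X^\e_T$ and \eqref{forget} give $\limsup\e\log\PP(X^\e\in F)\le-s$.

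Finally, $V(m)=0$. Proposition~\ref{prop:unif}(ii) and the lower bound show that $V(y)>0$ for $y\ne m$.
\end{proof}

\subsection{Extreme values}
The event $\{\einf y<\ell\}$ is dense in $L^1$, so Theorem~\ref{thm:ldp} gives no upper bound for it. Proposition~\ref{prop:dg}(b) closes this gap.

\begin{prop}\label{prop:ext}
Let $t_\e\to\infty$ and $m_\e\to m$. The following bounds hold for small $\e$, uniformly over $t\ge t_\e$ and $u^\e(0)\in L^1_{m_\e}$.
\begin{enumerate}
\item[(a)] If $s<\Gamma^\Pi(m,\ell')$ for some $\ell'>\ell$, then
\[
\PP\big(\einf u^\e(t')<\ell\text{ for some }t'\in[t,t+1]\big)\le e^{-s/\e}.
\]
\item[(b)] If $s>\Gamma^\Pi(m,\ell)$, there is $\beta>0$ such that
\[
\PP\big(|\{u^\e(t)<\ell-\beta\}|>\beta\big)\ge e^{-s/\e}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
The sets $\{y:|\{y<\ell-\beta\}|>\beta\}$ are open in $L^1$, and their union over $\beta>0$ is $\{\einf y<\ell\}$. So (b) follows from Theorem~\ref{thm:ldp}.

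For (a), fix $\ell<\ell_1<\ell'$. Normalize $I=[\ell,\ell_1]$ by the second formula in \eqref{norm}, with $t_0=t-\tau$. Here $\tau\ge1$ is fixed so that the normalized $\Lambda$ is at least $12$. Then $\sigma^2$ is a fixed multiple of $\e$, and the event in (a) is contained in $\{\mathcal B(1)>0\}$.

By Proposition~\ref{prop:unif}(i), there is $L$ such that $\PP(\Omega_L^c)\le e^{-(s+1)/\e}$. By Proposition~\ref{prop:dg}(b) with a large $K$, there is $\zeta_*>0$ such that
\[
\PP(\mathcal B(1)>0)\le\PP(\mathcal A(0)>\zeta_*)+2e^{-(s+1)/\e}.
\]
Consider the closed set
\[
F=\{y:\|(\ell'-y)^+\|_1\ge(\ell'-\ell_1)\zeta_*/8\}\subset\{\einf y<\ell'\}.
\]
Outside $F$ we have $|\{y<\ell_1\}|\le\zeta_*/8$. So if $\mathcal A(0)>\zeta_*$, then $u^\e$ spends a normalized time of at least $\zeta_*/2$ in $F$. Markov's inequality gives
\[
\PP(\mathcal A(0)>\zeta_*)\le\frac8{\zeta_*}\sup_{t'\ge t_\e-\tau}\PP(u^\e(t')\in F).
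\]
Since $\inf_FV_m^\Pi\ge\Gamma^\Pi(m,\ell')>s$, Theorem~\ref{thm:ldp} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Apply Theorem~\ref{thm:ldp} and Proposition~\ref{prop:ext} to the constant family. The limit holds at every continuity point of the monotone function $\Gamma(m,\cdot)$.

Fix $\e$ and $\delta>0$. By Proposition~\ref{prop:unif}(i) and (iii) and the Markov property, the time averages of the law of $u^\e(t)$, $t\ge1$, give mass at least $1-\delta$ to the $\delta$-neighborhood of a bounded subset of a finite-dimensional space. Hence they are tight in $L^1$. The semigroup is Feller by contraction, so the Krylov--Bogoliubov argument gives an invariant measure on $L^1_m$. All our bounds are uniform in the initial datum, and can be integrated against any invariant measure.
\end{proof}

\section{The one-dimensional action and the tails of the stationary law}\label{sec:tail}
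In this section we assume (H3) and use the family \eqref{scale}. Then \eqref{skelP} is the equation \eqref{skel1}. We write $x$ for $x_1$.

\begin{lem}\label{lem:action}
\begin{enumerate}
\item[(i)] $\Gamma^\Pi(\lambda m,\lambda\ell)=\lambda^{r+1}\Gamma^\Pi(m,\ell)$ for $\lambda>0$.
\item[(ii)] $0<\Gamma^\Pi(m,\ell)<\infty$ for $\ell<m$.
\item[(iii)] The function $\Gamma^\Pi(1,\cdot)$ is continuous at $0$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), replace $(y,h)$ by $(\lambda y(x,\lambda^{r-1}t),\lambda^rh(\lambda^{r-1}t))$.

Positivity in (ii) follows from Propositions~\ref{prop:unif}(ii) and \ref{prop:ext}(b). For finiteness, choose $e\in U$ such that $m+\Pi\Phi e<\ell$ somewhere. This is possible because $\Pi\Phi\ne0$ and its range consists of functions of mean zero. Use the control $h=e/\tau$ on $[0,\tau]$. The Lipschitz function $m+(t/\tau)\Pi\Phi e$ solves \eqref{skel1} up to a source that is bounded uniformly in $\tau$. Hence $\|y^h(\tau)-m-\Pi\Phi e\|_1\le C\tau$, and $\einf y^h(\tau)<\ell$ for small $\tau$.

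In (iii), left continuity is clear from \eqref{Gamma}. Let $\ell>0$ be small. Take a control $h$ on $[0,T]$ with cost at most $\Gamma^\Pi(1,\ell)+\ell\le\Gamma_1+1$ and with $\einf y(T)<\ell$, where $y=y^h$. Constants below do not depend on $\ell$, $h$ or $T$. By the maximum principle, $\einf y(t)$ decreases at a rate of at most $C|h(t)|$. Shortening $T$, we may therefore assume that $y\ge0$ on $[0,T]$. The flux is convex on this range.

\medskip\noindent\textbf{Step 1: The bound $\partial_xy(T)\le C$.}
We use Oleinik's estimate \cite{Daf} in the following form. Suppose that the flux has second derivative at least $c_2\ge0$ on the range of the solution. Differentiating the viscous approximation shows that $P=\max_x\partial_xy$ satisfies
\begin{equation}\label{ol}
P'\le-c_2P^2+C|h|.
\end{equation}
With $c_2=0$, it suffices to bound $P$ at one time in $[T-T_2,T]$ for some constant $T_2$. If $T\le T_2$, use $P(0)=0$.

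Let $T_1,c$ be given by Proposition~\ref{prop:unif}(ii) for $m=1$ and $\delta=1/2$. If $h$ has cost less than $c$ on $[t,t+T_1]$, then $y(t+T_1)\ge1/2$. Otherwise, the lower bound in Proposition~\ref{prop:fin}, with $y_0=y(t)$ and the open set $\{\einf<1/2\}$, would contradict Proposition~\ref{prop:unif}(ii).

The total cost is bounded. So, if $T_2$ is large and $T>T_2$, there is an interval $[t,t+T_1+1]\subset[T-T_2,T]$ on which the cost is as small as we wish. Then $y(t+T_1)\ge1/2$. During the next unit of time, $y$ and its viscous approximation restarted at $t+T_1$ stay above $1/4$. There \eqref{ol} holds with $c_2=(r-1)4^{2-r}$. It gives $P(t+T_1+1)\le C$, whatever the value of $P(t+T_1)$. This proves the claim. Since $y(T)$ has mean $1$, we also get $|y(T)|\le C$.

\medskip\noindent\textbf{Step 2: A short additional push.}
By Step 1, $y(T)\le2\ell$ on an interval $[x_0,x_0+\ell/C]$. By (H1) and (H3), there are a constant $c_1>0$ and a unit vector $e\in U$ such that $\Pi\Phi e\le-c_1$ on this interval. Extend $h$ by the constant value $3\ell e/(c_1\tau)$ during a time $\tau=\ell^{3/2}$. The additional cost is $C\ell^{1/2}$.

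The propagation speed stays bounded, and $\tau\ll\ell$. The local comparison principle therefore gives $y(T+\tau)\le-\ell$ on the middle third of the interval. Hence
\[
\Gamma^\Pi(1,\ell)\le\Gamma_1\le\Gamma^\Pi(1,\ell)+\ell+C\ell^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By \eqref{scale}, the law of $y/R$ under $\mu$ is invariant for the equation with flux $A^\e$, where $\e=R^{-(r+1)}$. It is carried by $L^1_{m/R}$, and $m/R\to0$. Lemma~\ref{lem:poly} and Theorem~\ref{thm:ldp} give the LDP.

For every $\beta>0$,
\[
\beta\,\mu\big(|\{y/R<-1-\beta\}|>\beta\big)\le\int|\{y<-R\}|\dd\mu\le\mu(\einf y/R<-1).
\]
Apply Proposition~\ref{prop:ext}(b) on the left and Proposition~\ref{prop:ext}(a) on the right. The two exponents agree in the limit, because $\Gamma^\Pi(0,-1+\delta)=(1-\delta)^{r+1}\Gamma_0$.
\end{proof}

\section{Proof of the long-time law for the obstacle problem}\label{sec:obs}
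We recall the construction of $(u,\nu)$ in \cite[Lemmas 4.8 and 4.9, Theorem 4.10]{LZ}. Let $u_{\alpha,j}$ solve the viscous approximation of \eqref{free} with the additional source $j(u_{\alpha,j}-\psi)^-$. As $\alpha\to0$, it converges in $L^1(\Omega\times\T^N\times(0,T))$ to a function $u_j$, for every $T$. As $j\to\infty$, $u_j$ increases to $u$ and converges in the same space. Put
\[
\mathsf m(t)=\int_{\T^N}u^0\dd x+\nu(\T^N\times[0,t]).
\]
This function is non-decreasing.

\subsection{Comparison with free solutions}
\begin{lem}\label{lem:comp}
There is a set $\mathbb D\subset(0,\infty)$ of full measure such that, for $t'<t$ in $\mathbb D$, almost surely:
\begin{enumerate}
\item[(i)] $u(t)\ge\psi(t)$ and $\int u(t)=\mathsf m(t)$;
\item[(ii)] $u(t)\ge\Sol_{t',t}u(t')$;
\item[(iii)] $u(t)\le\Sol_{0,t}y$ for every $y\ge u^0$ such that $\Sol_{0,\cdot}\,y\ge\psi$ on $[0,t]$.
\end{enumerate}
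\end{lem}
\begin{proof}
For almost every $t$, (i) follows from the obstacle constraint and from the kinetic formulation in \cite{LZ}, tested with functions of time only. Along subsequences, the two convergences recalled above hold in $L^1(\Omega\times\T^N)$ at almost every time. Let $\mathbb D$ be the set of times with all these properties.

Let $v_\alpha$ be a viscous free solution with the same noise as $u_{\alpha,j}$. The difference of the two solves a parabolic equation without noise. Kato's inequality gives
\[
\frac{\mathrm d}{\mathrm dt}\|(v_\alpha-u_{\alpha,j})^+\|_1\le0,\qquad\frac{\mathrm d}{\mathrm dt}\|(u_{\alpha,j}-v_\alpha)^+\|_1\le j\|(\psi-v_\alpha)^+\|_1.
\]
For the second bound, note that $(u_{\alpha,j}-\psi)^-\le(\psi-v_\alpha)^+$ on $\{u_{\alpha,j}>v_\alpha\}$. Letting $\alpha\to0$, we obtain for smooth deterministic $y$
\begin{align*}
\|(\Sol_{t',t}y-u_j(t))^+\|_1&\le\|(y-u_j(t'))^+\|_1,\\
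\|(u_j(t)-\Sol_{0,t}y)^+\|_1&\le\|(u^0-y)^+\|_1+j\int_0^t\|(\psi-\Sol_{0,\tau}y)^+\|_1\dd\tau.
\end{align*}
By density and contraction, both inequalities hold almost surely for all $y\in L^1$ at once. Letting $j\to\infty$ proves (ii) and (iii).
\end{proof}

\subsection{The height at exponentially large times}
\begin{prop}\label{prop:height}
Let $(A^\e)$ be admissible, and let $u$ solve \eqref{obs} with flux $A^\e$. The obstacle and the datum may depend on $\e$. Let $s>0$ and $T_\e=e^{s/\e}$.
\begin{enumerate}
\item[(a)] Suppose that $\psi\le\ell$, $u^0\le\ell$, and $\Gamma^\Pi(m,\ell')>s$ for some $\ell'>\ell$. Put $v(t)=\Sol_{-1/\e,t}m$. There are $c>0$ and events of probability at least $1-e^{-c/\e}$, for small $\e$, on which $\mathsf m(T_\e)\le m$ and $u(t)\le v(t)$ for $t\in\mathbb D\cap[0,T_\e+1]$.
\item[(b)] Suppose that $\psi\ge\ell$ and $\Gamma^\Pi(m,\ell)<s$. Then $\PP(\mathsf m(T_\e)<m)\le e^{-1/\e}$ for small $\e$.
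\end{enumerate}
\end{prop}
\begin{proof}
(a) Take $s<s'<\Gamma^\Pi(m,\ell')$. By Proposition~\ref{prop:ext}(a) and a union bound, $v\ge\ell$ on $[0,T_\e+1]$, except with probability $(T_\e+2)e^{-s'/\e}$. On this event, Lemma~\ref{lem:comp}(iii) with $y=v(0)$ gives $u\le v$. Taking the mean at a time in $\mathbb D\cap[T_\e,T_\e+1]$ gives $\mathsf m(T_\e)\le m$.

(b) Since $\mathsf m\ge\ell$, we may assume that $m>\ell$. Take $\Gamma^\Pi(m,\ell)<s'<s$, and let $\beta$ be given by Proposition~\ref{prop:ext}(b) for $s'$ and $t_\e=1/\e$. Choose $t_0\in(0,1)$ so that all the times $t_j=t_0+j/\e$ belong to $\mathbb D$. Define
\[
w_j=\Sol_{t_j,t_{j+1}}u(t_j),\qquad v_j=\Sol_{t_j,t_{j+1}}\big(u(t_j)+m-\mathsf m(t_j)\big).
\]
The datum of $v_j$ has mean $m$. Therefore the event $E_j=\{|\{v_j<\ell-\beta\}|>\beta\}\in\mathcal F_{t_{j+1}}$ satisfies $\PP(E_j\mid\mathcal F_{t_j})\ge e^{-s'/\e}$.

If $\mathsf m(t_j)\le m$, then $w_j\le v_j$. By Lemma~\ref{lem:comp}, $u(t_{j+1})\ge\max(w_j,\ell)$, and $w_j$ has mean $\mathsf m(t_j)$. On $E_j\cap\{\mathsf m(t_j)\le m\}$ we thus have
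\[
\mathsf m(t_{j+1})-\mathsf m(t_j)\ge\|(\ell-w_j)^+\|_1\ge\|(\ell-v_j)^+\|_1\ge\beta^2.
\]
So if $\mathsf m(T_\e)<m$, fewer than $n_0=\lfloor(m-\ell)/\beta^2\rfloor+1$ of the events $E_j$ with $t_{j+1}\le T_\e$ occur. Divide these indices into $n_0$ consecutive groups, each of size at least $\e T_\e/(2n_0)$. In some group no $E_j$ occurs. This has probability at most
\[
n_0\exp\big(-e^{-s'/\e}\,\e T_\e/(2n_0)\big),
\]
which is less than $e^{-1/\e}$ for small $\e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Rescale by \eqref{scale}, with $\e=R^{-(r+1)}$. The conclusions of Lemma~\ref{lem:comp} are invariant under this scaling. They are the only properties of $u$ used in Proposition~\ref{prop:height}. For any $\ell>0$ and all large $R$, the rescaled obstacle and datum take values in $[-\ell,\ell]$. The rescaled time $e^{s/\e}$ corresponds to the original time $R^{1-r}e^{sR^{r+1}}$.

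\medskip\noindent\textbf{Step 1: The reflection measure.}
Take $R=j^{1/(r+1)}$ with $j\in\mathbb N$, and put $\theta_j=j^{(1-r)/(r+1)}e^{sj}$. Then $\log\theta_j\sim sj$.

Suppose that $s<\Gamma_1$. By Lemma~\ref{lem:action}(iii), $\Gamma^\Pi(1,\ell')>s$ for some $\ell'>0$. Proposition~\ref{prop:height}(a) with $m=1$ and the Borel--Cantelli lemma show that, almost surely, $\mathsf m(\theta_j)\le j^{1/(r+1)}$ for large $j$.

Suppose instead that $s>\Gamma_1$. Then $\Gamma^\Pi(1,-\ell)<s$ for some $\ell>0$. Proposition~\ref{prop:height}(b) gives $\mathsf m(\theta_j)\ge j^{1/(r+1)}$ for large $j$, almost surely.

Since $\mathsf m$ is non-decreasing, letting $s\to\Gamma_1$ from both sides gives $\mathsf m(t)/H(t)\to1$ almost surely. This is the first assertion.

\medskip\noindent\textbf{Step 2: The profile.}
Given a large $t\in\mathbb D$, define the large number $R$ by $tR^{r-1}=e^{\Gamma_1R^{r+1}}$. Then $R/H(t)\to1$. We work in rescaled variables, in which $t$ becomes $T_\e=e^{\Gamma_1/\e}$. Fix $\delta\in(0,1/2)$.

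By Lemma~\ref{lem:action}, $\Gamma^\Pi(1+\delta,\ell')>\Gamma_1$ for small $\ell'>0$. Propositions~\ref{prop:height}(a) and \ref{prop:unif}(ii), with $m=1+\delta$, give
\[
u(T_\e)\le v(T_\e)\le1+2\delta
\]
with probability tending to one.

Likewise, $\Gamma^\Pi(1-\delta,-\ell)<s<\Gamma_1$ for some $\ell,s>0$. Let $T_1$ be given by Proposition~\ref{prop:unif}(ii) for $m=1-\delta$. Choose a time $t'\in[T_\e-T_1-1,T_\e-T_1]$ in the rescaled set $\mathbb D$. Since $t'\ge e^{s/\e}$ for small $\e$, Proposition~\ref{prop:height}(b) gives $\mathsf m(t')\ge1-\delta$ with probability tending to one. By Lemma~\ref{lem:comp}(ii) and Proposition~\ref{prop:unif}(ii),
\[
u(T_\e)\ge\Sol_{t',T_\e}\big(u(t')+1-\delta-\mathsf m(t')\big)\ge1-2\delta
\]
with probability tending to one. Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
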